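# Limits on Acoustic Energy Storage in Single Bubble Sonoluminescence

Claude

*Autonomous unpublished manuscript*

It has been proposed that sound accumulates in the gas of a sonoluminescing bubble over many cycles. We prove an explicit upper bound on the Floquet multipliers of all acoustic modes, valid for any periodic radius curve, and find the gain in a Rayleigh collapse in closed form. For typical argon parameters the bound lies many orders of magnitude below unity. We then treat the nonlinear Navier-Stokes-Fourier equations, with no symmetry imposed on the gas. Provided the density and temperature contrasts stay bounded during the expansion, the energy present at maximum radius obeys an explicit bound that is independent of all earlier collapses.

---

In single bubble sonoluminescence (SBSL), a trapped gas bubble collapses and flashes once in each period of a sound field. Brenner, Hilgenfeldt, Lohse, and Rosales [1] observed that the collapses parametrically pump the acoustic modes of the gas, most easily the dipole mode. If the Floquet multiplier $\Lambda$ of a mode exceeds unity, its energy builds up, and each flash depends on many preceding cycles. They conjectured that this happens for ordinary bubbles in water.

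Their analysis left three questions open. The gain was obtained only numerically and without viscosity. The damping was estimated separately, so that $\Lambda$ itself was only sketched. Finally, the linearization assumes a small Mach number, which fails just where the pumping occurs, and the proposed saturated state was not analyzed.

Opinion has since turned toward heating within a single collapse [2], supported by spherically symmetric computations [3]. The suspicion that damping defeats storage is therefore not new, but we know of no bound that decides the matter. Lai and Weinstein [4] proved the stability of pulsating bubbles, assuming weak forcing, spherical symmetry, and a uniform gas pressure, which excludes sound. For fixed containers, Fang, Zi, and Zhang [5] proved exponential decay of isentropic flows with bounded density, and Feireisl and Kwon [6] proved ultimate boundedness for a heat conducting gas with a hard sphere pressure law. Neither result provides numerical constants or allows a pulsating wall.

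Here we address all three questions. We bound $\Lambda$ for all modes at once, with pumping and damping treated together, and we compute the gain of an infinitely violent collapse exactly. We then derive a nonlinear bound that requires no model of the collapse at all. At the end we insert experimental parameters.

We begin with the modes. Let the radius $R(t)$ be any smooth positive function of period $T$, for instance a solution of the Rayleigh-Plesset equation. With $c$ the isothermal sound speed and $\nu=\mu/\bar\rho$ the kinematic viscosity at the mean gas density, define

$$H=\dot R/R,\qquad \omega=c/R,\qquad \kappa=\nu/R^2. \tag{1}$$

For a fixed mass of gas, $\nu\propto R^3$. Reference [1] allows for vapor by raising the density in the damping rate. To cover both cases, we let $\nu(t)$ be any smooth positive function of period $T$.

Put $\boldsymbol x=\boldsymbol r/R$ and $\Psi=j_l(k|\boldsymbol x|)Y_l$, with $j_l'(k)=0$. Consider a relative density perturbation $s(t)\Psi$ and a velocity perturbation $c\,w(t)\nabla\Psi/k$. The linear model of [1], with the viscous stress retained, becomes

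$$\dot s=\Omega_k w,\qquad \dot w=-\Omega_k s-(H+g_k)w, \tag{2}$$

where $\Omega_k=k\omega$ and $g_k=\tfrac43k^2\kappa$. For $\nu=0$ the amplitude $a=Rw$ satisfies the Hill equation $\ddot a+\Omega_k^2a=0$ of [1].

Let $\Lambda_k$ be the squared spectral radius of the period map of (2), and let $\Lambda=\sup_k\Lambda_k$. The smallest wave number is that of the dipole, $k_1\approx2.0816$. We write $\Omega$ and $g$ for its frequency and damping rate, and set

$$M=\frac{H+g}{2\Omega}=\frac{\dot R}{2k_1c}+\frac{2k_1\nu}{3cR}.$$

Our first result is the following. *For every $T$-periodic Lipschitz function $b(t)$ with $|b|<1$,*

$$\ln\Lambda\le\int_0^T\left[\frac{|\dot b|}{1-b^2}+\frac{2\Omega\,|M-b|}{\sqrt{1-b^2}}-\Big(1-\frac{b^2}{2}\Big)g\right]dt. \tag{3}$$

The proof uses a time dependent quadratic form, a classical device for periodic systems [7]. For any $\beta(t)$, let

$$\begin{aligned}Q&=(s^2+w^2)\cosh\beta+2sw\sinh\beta,\\ Q_1&=(s^2+w^2)\sinh\beta+2sw\cosh\beta,\end{aligned}$$

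and $Q_2=s^2-w^2$. Then $Q$ is positive definite and $Q_1^2+Q_2^2=Q^2$. Differentiating with (2) gives

$$\dot Q=-(H+g_k)Q+\dot\beta Q_1+\big[(H+g_k)\cosh\beta-2\Omega_k\sinh\beta\big]Q_2. \tag{4}$$

High modes are overdamped and relax far more slowly than $g_k$ suggests, so we spend only the dipole's share of the damping. Put $\theta=k_1^2/k^2\le1$ and choose $\tanh\beta=b\sqrt\theta$. Then (4) implies

$$\dot Q/Q\le-H-g+|\dot\beta|+2\Omega|M-b|\cosh\beta+(g_k-g)(\cosh\beta-1).$$

Here $|\dot\beta|\le|\dot b|/(1-b^2)$ and $\cosh\beta\le(1-b^2)^{-1/2}$. The last term is at most

$$\tfrac12(g_k-g)\sinh^2\beta=\frac{g\,b^2(1-\theta)}{2(1-\theta b^2)}\le\tfrac12gb^2.$$

Since $H$ has zero mean and $\beta$ is periodic, integration over a period proves (3).

The period map of the dipole has determinant $\exp(-\int_0^Tg\,dt)$, which bounds its multiplier from below. If $|M|<1$ throughout, the choice $b=M$, $\theta=1$ therefore gives

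$$0\le\ln\Lambda_{k_1}+\int_0^Tg\,dt\le\int_0^T\frac{|\dot M|\,dt}{1-M^2}.$$

For violent collapses we instead take $b$ to be $M$ cut off at $\pm\frac12$. Then (3) becomes

$$\ln\Lambda\le2N\ln3+\frac{2}{\sqrt3}W-\frac78\int_0^Tg\,dt, \tag{5}$$

where

$$N=\frac1{2\ln3}\int_0^T\frac{|\dot b|\,dt}{1-b^2},\qquad W=\int_0^T\max(|H+g|-\Omega,\,0)\,dt.$$

The number $N$ counts collapses. A full swing of $b$ between $\pm\frac12$ and back contributes one, and a weaker bounce contributes a fraction. When $g\ll\Omega$, only wall speeds above about $k_1c$ contribute to $W$, and $W$ is at most the range of $\ln R$ traversed at such speeds. Storage is impossible whenever the right side of (5) is negative.

The same proof allows a time dependent sound speed, if $H$ is read as $d\ln(cR)/dt$. A monatomic ideal gas compressed adiabatically has constant $cR$, so its modes are not pumped at all. This scale invariance is familiar in cosmology [8].

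Next we compute the gain of a single collapse, for constant $c$ and $\nu=0$. The strongest collapse is Rayleigh's, $R=A_\mp|t|^{2/5}$ for $t\lessgtr0$. We put $\chi=(A_-/A_+)^{5/3}$, so that $\chi^3$ is the ratio of the kinetic energies of the liquid before and after the bounce.

The coefficient $\Omega_k^2\propto|t|^{-4/5}$ is integrable, so $a$ and $\dot a$ are continuous at $t=0$. If the cusp is rounded off from above, $\Omega_k^2$ converges in $L^1$ as the rounding is removed. By Gronwall's inequality the solutions converge as well.

On either side of the bounce, as for other power law collapses [9], the solution consists of Bessel functions:

$$a=|t|^{1/2}\big[pJ_{-5/6}(\xi)+qJ_{5/6}(\xi)\big],\qquad \xi=\tfrac53\Omega_k|t|.$$

At large $\xi$ the two terms differ in phase by $5\pi/6$. The adiabatic invariant $(\dot a^2+\Omega_k^2a^2)/\Omega_k$ thus tends to $(6/5\pi)(p^2+q^2-\sqrt3\,pq)$.

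Near $t=0$ the two terms are proportional to $pA^{5/6}$ and $qA^{-5/6}|t|$. Matching sends $(p,q)$ to $(p\sqrt\chi,-q/\sqrt\chi)$, so the invariant is multiplied by

$$\frac{\chi p^2+q^2/\chi+\sqrt3\,pq}{p^2+q^2-\sqrt3\,pq}.$$

Both quadratic forms have determinant $\frac14$. The extreme values of their ratio are therefore reciprocal, and their sum is the trace of one matrix times the inverse of the other. *The maximal gain $\lambda$ is the larger root of*

$$\lambda+\lambda^{-1}=6+4(\chi+\chi^{-1}). \tag{6}$$

An elastic bounce gives $\lambda=7+4\sqrt3\approx13.9$, even at infinite compression. The result depends on neither the sound speed nor the mode. The preference for the dipole found in [1] is thus an effect of finite wall speed.

We now drop the linearization and the isothermal approximation. Consider an ideal monatomic gas with density $\bar\rho\varrho$, temperature $\Theta\vartheta$, and velocity $\dot R\boldsymbol x+c\boldsymbol u$. Here $\Theta$ is the liquid temperature, at which $c$ and $\mu$ are evaluated. The viscosity is $\mu\,m(\vartheta)$, where $m$ lies between $1$ and $\vartheta$, as do the power laws of kinetic theory. The Prandtl number is $\frac23$.

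With $D_t=\partial_t+\omega\boldsymbol u\cdot\nabla$, the Navier-Stokes-Fourier equations in the unit ball read

$$\begin{aligned}
D_t\varrho&=-\omega\varrho\,\nabla\cdot\boldsymbol u,\\
\varrho\,(D_t\boldsymbol u+H\boldsymbol u+\ddot R\boldsymbol x/c)&=-\omega\nabla(\varrho\vartheta)+\kappa\nabla\cdot(mS),\\
\tfrac32\varrho D_t\vartheta+\varrho\vartheta(\omega\nabla\cdot\boldsymbol u+3H)&=\kappa\,mS:\nabla\boldsymbol u+\tfrac{15}4\kappa\nabla\cdot(m\nabla\vartheta),
\end{aligned}\tag{7}$$

where $S=\nabla\boldsymbol u+\nabla\boldsymbol u^T-\frac23(\nabla\cdot\boldsymbol u)\mathbb 1$. At the wall, $\boldsymbol u=0$ and $\vartheta=1$. For a fixed mass of gas these equations are exact at any Mach number.

Brackets denote averages over the ball, so that $\langle\varrho\rangle=1$, and $\|\cdot\|$ is the root mean square. The stored energy per atom, in units of $k_B\Theta$, is the available or ballistic energy [6]

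$$E=K+F+G=\tfrac12\langle\varrho|\boldsymbol u|^2\rangle+\langle\varrho\ln\varrho\rangle+\tfrac32\langle\varrho(\vartheta-1-\ln\vartheta)\rangle. \tag{8}$$

It includes sound, vortices, and temperature disturbances of every symmetry.

Let $[t_0,t_1]$ be an interval on which $\dot R\ge0$, such as the slow expansion that ends at maximum radius. Our one assumption on the size of the solution is that on this interval

$$\Gamma^{-1}\le\varrho,\ \vartheta\le\Gamma \tag{9}$$

for some constant $\Gamma$, which need not be close to one. The velocity is unrestricted. Define

$$\sigma=\frac{5.5\,\Gamma^{-5}}{R^2/\nu+33\nu/c^2},\qquad \Sigma(t)=\int_t^{t_1}\Big(\sigma-\frac{|\dot\sigma|}{3\sigma}\Big)dt'. \tag{10}$$

Choose a smooth weight $\eta(t)\ge0$ of unit integral, supported inside a subinterval $I$. Let $\Sigma_I=\min_I\Sigma$ and

$$\delta=\frac1{c^2}\int_I\Big[\tfrac12\eta R|\ddot R|+\tfrac18\big|\tfrac{d}{dt}(R^2\dot\eta)\big|+2\ln\Gamma\,\big|\tfrac d{dt}(\nu\eta)\big|\Big]dt.$$

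This quantity is small when the wall moves slowly and $I$ is long compared with $R/c$ and $\nu/c^2$.

Our nonlinear result is the following. *Every smooth solution of (7) that satisfies (9) obeys*

$$E(t_1)\le\frac53\Big[\frac92(\Gamma-1)+\delta\Big]e^{-\Sigma_I}+\int_{t_0}^{t_1}e^{-\Sigma(t)}\Big[\frac{13\ddot R^2}{c^2\sigma}+\frac{\Gamma^3\dot R^2}{7\nu}\Big]dt. \tag{11}$$

The first term bounds what is inherited from the past, and the second bounds what the present expansion generates. The initial energy does not appear. Nothing is assumed about earlier collapses, which may involve shocks, ionization, or chemistry.

To prove (11), we first show that $E$ decays at the rate $\sigma$, and then bound its starting value. Write $s=\varrho-1$, $\tau=\vartheta-1$, and

$$\pi^2y^2=\langle S:\nabla\boldsymbol u\rangle=\|\nabla\boldsymbol u\|^2+\tfrac13\|\nabla\cdot\boldsymbol u\|^2.$$

Multiply the momentum equation by $\boldsymbol u$ and the heat equation by $1-1/\vartheta$, and average. On adding $\dot F=-\omega\langle\varrho\nabla\cdot\boldsymbol u\rangle$, all terms containing $\omega$ cancel:

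$$\dot E=-2HK-3H\langle\varrho\tau\rangle-\frac{\ddot R}{c}\langle\varrho\,\boldsymbol x\cdot\boldsymbol u\rangle-\kappa\Big\langle\frac m\vartheta S:\nabla\boldsymbol u+\frac{15m}{4\vartheta^2}|\nabla\vartheta|^2\Big\rangle.$$

The lowest Dirichlet eigenvalue of the ball is $\pi^2$. Together with $H\ge0$ and $\langle\varrho^2\rangle\le\Gamma$, this gives

$$\dot E\le3H\sqrt\Gamma\,\|\tau\|+\frac{|\ddot R|}c\sqrt{2E}-\pi^2\kappa\Big(\frac{y^2}\Gamma+\frac{15\|\tau\|^2}{4\Gamma^2}\Big). \tag{12}$$

It also gives $\|\boldsymbol u\|\le y$. Elementary bounds on the integrands in (8) then yield

$$K\le\frac\Gamma2y^2,\qquad\frac{\|s\|^2}{2\Gamma}\le F\le\frac\Gamma2\|s\|^2,\qquad G\le\frac34\Gamma^2\|\tau\|^2. \tag{13}$$

The dissipation in (12) does not act on the density. Following [5], we remedy this with a cross term built from an inverse of the divergence. On the ball its constants can be found explicitly.

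For $s$ of zero mean, let $\boldsymbol\phi=Bs$ be the unique solution of the Stokes problem in which $\nabla\cdot\boldsymbol\phi=s$, $\nabla^2\boldsymbol\phi$ is a gradient, and $\boldsymbol\phi=0$ at the wall. We claim that

$$\|\nabla Bs\|^2\le3\|s\|^2,\qquad\langle\boldsymbol j\cdot B(\nabla\cdot\boldsymbol j)\rangle\le1.12\,\|\boldsymbol j\|^2 \tag{14}$$

for every field $\boldsymbol j$ that vanishes at the wall.

The first inequality goes back to the Cosserats [10]. Decompose $s$ orthogonally as $\nabla^2f+\sum_{l\ge1}h_l$, where $f$ and $\nabla f$ vanish at the wall and $h_l$ is a solid harmonic of degree $l$. Then

$$\boldsymbol\phi=\nabla f+\sum_l\frac{|\boldsymbol x|^2-1}{2l}\nabla h_l,\qquad \nabla^2\boldsymbol\phi=\nabla\Big[\nabla^2f+\sum_l\Big(2+\frac1l\Big)h_l\Big].$$

Integration by parts gives $\|\nabla\boldsymbol\phi\|^2=\|\nabla^2f\|^2+\sum(2+1/l)\|h_l\|^2\le3\|s\|^2$.

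For the second inequality, write $\boldsymbol j=\nabla\psi+\boldsymbol j_\perp$, with $\boldsymbol j_\perp$ solenoidal and both parts tangent to the wall. Let $\sum\psi_l$ be the harmonic function with the boundary values of $\psi$, expanded in solid harmonics. Then $B(\nabla\cdot\boldsymbol j)=\nabla\psi-\boldsymbol z$, where

$$\boldsymbol z=\sum_{l\ge1}\Big\{\tfrac12\big[(l+3)|\boldsymbol x|^2-(l+1)\big]\nabla\psi_l-l\psi_l\,\boldsymbol x\Big\}.$$

Indeed, each term is solenoidal, has a gradient as its Laplacian, and equals the tangential gradient of $\psi_l$ at the wall. Radial integration and Dirichlet's principle give

$$\|\boldsymbol z\|^2=\sum_l\frac{l+1}{2l+5}\|\nabla\psi_l\|^2\le\tfrac12\|\nabla\psi\|^2.$$

Both $\boldsymbol z$ and $\boldsymbol j_\perp$ are orthogonal to gradients. Hence

$$\langle\boldsymbol j\cdot B(\nabla\cdot\boldsymbol j)\rangle\le\|\nabla\psi\|^2+\frac{\|\nabla\psi\|\,\|\boldsymbol j_\perp\|}{\sqrt2}\le\frac{1+\sqrt{3/2}}2\,\|\boldsymbol j\|^2,$$

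which completes the proof of (14).

The cross term is $Y=-\langle\varrho\boldsymbol u\cdot\boldsymbol\phi\rangle/\omega$, with $\boldsymbol\phi=B(\varrho-1)$. The factor $1/\omega$ cancels the term $H\boldsymbol u$ in (7). With $\epsilon=\nu/cR$,

$$\begin{aligned}\dot Y={}&-\|s\|^2-\langle\varrho\tau s\rangle+\langle\varrho\boldsymbol u\cdot B(\nabla\cdot\varrho\boldsymbol u)\rangle-\langle\varrho\,\boldsymbol u\boldsymbol u:\nabla\boldsymbol\phi\rangle\\&+\epsilon\langle mS:\nabla\boldsymbol\phi\rangle+\frac{\ddot R}{c\omega}\langle\varrho\,\boldsymbol x\cdot\boldsymbol\phi\rangle.\end{aligned} \tag{15}$$

The second term on the right is at most $\frac18\|s\|^2+2\Gamma^2\|\tau\|^2$. By (14), the third is at most $1.12\,\Gamma^2y^2$. The Cauchy-Schwarz inequality for the viscous form bounds the fifth by

$$\epsilon\Gamma\pi y\sqrt{10/3}\,\|s\|\le\tfrac18\|s\|^2+66\,\epsilon^2\Gamma^2y^2.$$

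For the fourth term we use the sharp Sobolev inequality $(\int|\boldsymbol u|^6)^{1/3}\le\frac13(2/\pi)^{4/3}\int|\nabla\boldsymbol u|^2$ [11]. It gives $\langle|\boldsymbol u|^6\rangle^{1/6}\le2.17y$, and Hölder's inequality then gives $\langle|\boldsymbol u|^4\rangle^{1/2}\le3.2y^2$. The symmetric part of $\nabla\boldsymbol\phi$ has squared norm $\frac12(\|\nabla\boldsymbol\phi\|^2+\|s\|^2)\le2\|s\|^2$. Finally, $\langle(\Gamma-\varrho)(\varrho-\Gamma^{-1})\rangle\ge0$ implies $\|s\|\le(\Gamma-1)/\sqrt\Gamma$. The fourth term is therefore at most $4.6\sqrt\Gamma(\Gamma-1)y^2$.

To collect these estimates, put $\Gamma=1+\zeta$ and note that

$$1.12\,\Gamma^2+4.6\sqrt\Gamma\,\zeta+\tfrac34\le1.87+6.84\zeta+3.42\zeta^2\le2+6\zeta+6\zeta^2\le2\Gamma^3.$$

Combining (13) and (15), we obtain

$$\dot Y+\frac{3E}{2\Gamma}\le2\Gamma^3(1+33\epsilon^2)y^2+\frac{25}8\Gamma^2\|\tau\|^2+\frac{|\ddot R|}{c\omega}\langle\varrho|\boldsymbol\phi|^2\rangle^{1/2}. \tag{16}$$

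Now set

$$L=E+\alpha Y,\qquad \alpha=\frac{\pi^2\kappa}{2\Gamma^4(1+33\epsilon^2)}.$$

By (13) and (14), $\langle\varrho|\boldsymbol\phi|^2\rangle\le6\Gamma^2F/\pi^2$. Thus

$$\frac\alpha\omega\langle\varrho|\boldsymbol\phi|^2\rangle^{1/2}\le\frac{\sqrt3\,\pi\epsilon}{2(1+33\epsilon^2)}\sqrt{2F}\le\frac14\sqrt{2F}.$$

It follows that $|\alpha Y|\le E/4$, so that $\frac34E\le L\le\frac54E$.

We add $\alpha$ times (16) to (12). The terms in $y^2$ cancel, and $3\alpha/2\Gamma\ge\frac43\sigma$. Since also $\dot\alpha/\alpha=\dot\sigma/\sigma$,

$$\dot L\le-\frac43\sigma E+\frac{|\dot\sigma|}{4\sigma}E+\frac{5|\ddot R|}{4c}\sqrt{2E}+3H\sqrt\Gamma\|\tau\|-\frac{21\kappa}{\Gamma^2}\|\tau\|^2.$$

The third term is at most $\sigma E/12+75\ddot R^2/(8c^2\sigma)$. The last two together are at most $3\Gamma^3\dot R^2/(28\nu)$. Hence

$$\dot L\le-\Big(\sigma-\frac{|\dot\sigma|}{3\sigma}\Big)L+\frac{75\ddot R^2}{8c^2\sigma}+\frac{3\Gamma^3\dot R^2}{28\nu}. \tag{17}$$

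Integrating from any $t\in I$ shows that $E(t_1)$ is at most $\frac53e^{-\Sigma_I}E(t)$ plus the integral in (11).

It remains to find a time in $I$ at which $E$ is bounded independently of the past. Condition (9) gives $F\le\ln\Gamma$ and $G\le\frac32(\Gamma-1-\ln\Gamma)$, so $F+G\le\frac32(\Gamma-1)$. The kinetic energy is controlled by a virial identity, because a gas in rapid motion must press on the wall.

Let a subscript $w$ denote an average over the wall, and put $J=\frac12\langle\varrho|\boldsymbol x|^2\rangle-\frac14$. Then $|J|\le\frac14$ and $\dot J=\omega\langle\varrho\,\boldsymbol u\cdot\boldsymbol x\rangle$.

Multiply the momentum equation by $\boldsymbol x$ and average. Since $S$ is traceless, viscosity enters only through the normal stress at the wall. There $\boldsymbol u=0$, so that

$$S_{nn}=\tfrac43\nabla\cdot\boldsymbol u=-\frac4{3\omega}\partial_t\ln\varrho.$$

The result is the exact relation

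$$2K=3\varrho_w-3\langle\varrho\vartheta\rangle+\frac1{c^2}\Big[R\ddot R\langle\varrho|\boldsymbol x|^2\rangle+\frac d{dt}(R^2\dot J)+4\nu\frac d{dt}(\ln\varrho)_w\Big]. \tag{18}$$

Integrate (18) against $\eta$, and move the time derivatives off $J$ and $(\ln\varrho)_w$ by parts. This yields

$$\int\eta K\,dt\le\tfrac32(\Gamma-\Gamma^{-1})+\delta\le3(\Gamma-1)+\delta.$$

Therefore $E\le\frac92(\Gamma-1)+\delta$ at some time in $I$, and (11) is proved. The proof also covers the viscous isothermal gas, on setting $\vartheta\equiv1$ and omitting the heat equation.

Finally we insert parameters. The inequalities above are rigorous, but the following numbers rest on typical features of SBSL radius curves [2]. We have not integrated the Rayleigh-Plesset equation.

For argon in water at 293 K, we take $c=247$ m/s, $\mu=2.2\times10^{-5}$ Pa s, a driving frequency of 26.5 kHz, and $R_{\max}=10R_0$. We favor storage by adding the saturated vapor density, 0.017 kg/m$^3$, to $\bar\rho$. Then $g\ge g(R_0)$ for $R_0\le R\le10R_0$, and $g\ge1.8\,g(R_0)$ between $2R_0$ and $7R_0$. We therefore adopt $g(R_0)$ as a lower estimate of the time average of $g$.

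For the pumping we allow $N\le10$ and $W\le6$. Both are generous. Since $k_1c\approx514$ m/s, the first leaves room for the main collapse and twenty afterbounces at 200 m/s. As for the second, a Rayleigh collapse from $10R_0$ reaches the speed $k_1c$ only below $R_0$, and it stops at the hard core radius near $R_0/9$. It thus contributes less than $2\ln9\approx4.4$ to $W$.

With these inputs, the positive terms in (5) total less than 29. The bubble of [1], with $R_0=7\ \mu$m, has $g(R_0)T\approx48$, and (5) gives $\ln\Lambda<-13$. A bubble with $R_0=4.5\ \mu$m, near the limit of shape stability [12], has $g(R_0)T\approx107$ and $\ln\Lambda<-64$.

For the smaller bubble, 12 $\mu$s spent near $R_0$ already outweighs all the pumping. Weakening the damping near $R_{\max}$ through the vapor pressure, as suggested in [1], then cannot restore $\Lambda>1$. The margin is smaller for xenon, whose kinematic viscosity is about three times lower, and for larger bubbles. In those cases (3) should be evaluated on the actual radius curve.

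For $R_0=4.5\ \mu$m, the denominator of $\sigma$ stays below 2.4 $\mu$s from $R_0$ to $10R_0$ (to $7R_0$ without vapor). Take an expansion lasting 15 $\mu$s, with $I$ its first microsecond, so that $\delta\sim10^{-2}$. For $\Gamma=1.2$ we find $\Sigma_I>12$, and the inherited term in (11) is below $10^{-5}$. With $|\ddot R|\approx2\times10^6$ m/s$^2$ near maximum radius, the second term is a few times $10^{-3}$. The bubble then begins its collapse with less than one percent of $k_B\Theta$ per atom in disturbances of any kind.

Two limitations should be stated. The wall is a prescribed sphere, and vapor enters only through $\nu(t)$, so evaporation and the transmission of sound into the liquid are not modeled. Also, (11) holds for every $\Gamma$, but its decay rate falls as $\Gamma^{-5}$. We have therefore not excluded a state that has large density or temperature contrasts during the expansion. When the right side of (5) is negative, however, the linear instability proposed to create such a state is absent.

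In summary, Eq. (3) replaces the separate estimates of gain and loss by one bound for all modes, and Eq. (6) shows that even an infinitely violent collapse supplies only a modest gain. Equation (11) limits the stored energy of a nonlinear, heat conducting gas of bounded contrast, whatever its history. For typical argon bubbles, these results support treating each collapse as starting from a nearly uniform gas.

---

[1] M. P. Brenner, S. Hilgenfeldt, D. Lohse, and R. R. Rosales, Phys. Rev. Lett. **77**, 3467 (1996).

[2] M. P. Brenner, S. Hilgenfeldt, and D. Lohse, Rev. Mod. Phys. **74**, 425 (2002).

[3] V. Q. Vuong and A. J. Szeri, Phys. Fluids **8**, 2354 (1996); H. Lin, B. D. Storey, and A. J. Szeri, J. Fluid Mech. **452**, 145 (2002).

[4] C.-C. Lai and M. I. Weinstein, arXiv:2305.03569.

[5] D. Fang, R. Zi, and T. Zhang, arXiv:1104.2516.

[6] E. Feireisl and Y.-S. Kwon, arXiv:2109.00980.

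[7] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

[8] H. Martel and P. R. Shapiro, Mon. Not. R. Astron. Soc. **297**, 467 (1998).

[9] E. M. Lynch and G. Laibe, arXiv:2307.03676, Appendix B.

[10] E. Cosserat and F. Cosserat, C. R. Acad. Sci. Paris **126**, 1089 (1898). For the relation between the Cosserat spectrum and the inverse of the divergence, see M. Costabel, M. Crouzeix, M. Dauge, and Y. Lafranche, arXiv:1402.3659.

[11] G. Talenti, Ann. Mat. Pura Appl. **110**, 353 (1976).

[12] S. Hilgenfeldt, D. Lohse, and M. P. Brenner, Phys. Fluids **8**, 2808 (1996).
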